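\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\td}{\tilde d}
\newcommand{\cor}{\textnormal{\textsc{Corrupt}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Metric MST from a Non-Metric Weak Distance Oracle}
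\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Minimum Spanning Tree (MST) problem in an $n$-point metric space that is visible only through a ``weak'' oracle: each distance, independently with probability $\delta$, is replaced by a value of an adversary's choice. Bateni, Dharangutte, Jayaram and Wang conjectured that such an oracle suffices for an $O(\log n)$ approximation. Anand, Gupta, Jayaram, Lee and Vakilian recently proved this for $\delta<1/4$ with an inefficient algorithm, and ruled out $o(n)$ approximations for $\delta\ge1/2$.

We prove the conjecture for every constant $\delta<1/2$, with an algorithm that runs in time $n^{O(\log n)}$. More precisely, we show that for all $n$ and all $0<\delta<1/2$ the best possible approximation ratio is, up to absolute constants,
\[
\min\Big\{n,\ 1+\frac{\ln(2+nD)}{D}\Big\},\qquad\text{where } D=\ln\frac{1}{4\delta(1-\delta)} .
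\]
For constant $\delta<1/2$ we also give a trade-off between time and approximation, which includes an $O(\sqrt n)$ approximation in polynomial time. Under the quasi-polynomial planted clique hypothesis, the running time $n^{O(\log n)}$ is optimal.
\end{abstract}

\section{Introduction}

Distances between data points are often computed by learned models, and an accurate model may be too costly to evaluate on every pair. Bateni, Dharangutte, Jayaram and Wang~\cite{BDJW} captured this situation by the \emph{weak-strong oracle model}. An unknown metric space $(\cX,d)$ on $n$ points is accessed in two ways.
\begin{itemize}[leftmargin=*]
\item \textbf{Weak oracle.} Each pair is \emph{corrupted} independently with probability $\delta$. The oracle reports $\td(x,y)=d(x,y)$ on uncorrupted pairs, and adversarial values on the others. Asking again gives the same answer.
\item \textbf{Strong (point) oracle.} The algorithm may query points, and it learns the true distances among the points it has queried.
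\end{itemize}
For MST, they showed that the weak oracle alone gives an $O(\sqrt{\log n})$ approximation, provided that $\td$ is itself a metric. Without this hypothesis they proved a lower bound of $\Omega(\log n)$ and conjectured that it is tight.

Anand, Gupta, Jayaram, Lee and Vakilian~\cite{AGJLV} confirmed the conjecture for constant $\delta<1/4$, and proved an $\Omega(n)$ lower bound for $\delta\ge1/2$. Their algorithm optimizes over all spanning trees that pass a consistency test. They left the design of an efficient algorithm as an open problem, and their results do not cover $1/4\le\delta<1/2$. This leads to the following question.
\begin{center}\it
For each corruption probability, how well can the weak oracle alone approximate the MST,\\ and how quickly can such a tree be found?
\end{center}

\subsection{Contributions}

We answer the first part of the question up to absolute constants. For $0<\delta<1/2$ define
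\begin{equation}\label{eq:kappa}
\gamma=1-2\delta,\qquad D=\ln\frac1{4\delta(1-\delta)}=\ln\frac{1}{1-\gamma^2},\qquad
\kappa=\min\Big\{n,\ 1+\frac{\ln(2+nD)}{D}\Big\},
\end{equation}
and put $\kappa=n$ for $\delta\ge1/2$. We write $w(T)$ for the true weight of a tree $T$, and $\OPT$ for the weight of the MST.

\paragraph{The optimal approximation ratio.} In the next two theorems the hidden constants are absolute, and $\delta$ may depend on $n$.

\begin{theorem}[Upper bound]\label{thm:main}
For all $n$ and $0<\delta<1/2$, there is a randomized algorithm that makes no strong oracle queries, runs in time $n^{O(\kappa)}$, and outputs a spanning tree $T$ with $\E[w(T)]\le O(\kappa)\cdot\OPT$. Moreover, $w(T)\le O(\kappa)\cdot\OPT$ with probability at least $1-n^{-3}-e^{-\kappa}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lb}
For all $n\ge2$ and $0<\delta<1$, every algorithm that makes at most $n/8$ strong oracle queries has approximation ratio $\Omega(\kappa)$.
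\end{theorem}

For constant $\delta<1/2$ we have $\kappa=\Theta(\log n)$. So the conjecture of~\cite{BDJW} holds in the whole range where it can hold, in time $n^{O(\log n)}$. The ratio $O(\log n)$ also holds with high probability, whereas the high-probability guarantee of~\cite{AGJLV} is $O(\log^2n)$. For $\delta=1/2-\varepsilon$ with $n^{-1/2}\le\varepsilon\le1/4$, the optimal ratio is $\Theta(\varepsilon^{-2}\log(2+\varepsilon^2n))$. For $\delta=n^{-\Omega(1)}$ it is constant, and our algorithm runs in polynomial time.

\paragraph{Running time.} A worse ratio can be obtained faster. In particular, taking $\alpha=\sqrt n$ below gives a polynomial-time algorithm.

\begin{theorem}[Trade-off]\label{thm:fast}
Fix $0<\delta<1/2$. For every $\ln n\le\alpha\le\sqrt n$, there is a randomized $O(\alpha)$-approximation algorithm that makes no strong oracle queries and runs in time $n^{O(1+\log(n/\alpha^2))}$. The constants depend only on $\delta$.
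\end{theorem}

In Proposition~\ref{prop:pc} we reduce planted clique detection to finding an $n^{1/3-\xi}$ approximation, for any fixed $\xi>0$. Hence, if detecting planted cliques of size $n^{1/2-\Omega(1)}$ requires time $n^{\Omega(\log n)}$, then the running time of Theorem~\ref{thm:main} is optimal for constant $\delta$. We do not determine the best polynomial-time ratio. Under this hypothesis its exponent lies between $1/3$ and $1/2$, and Remark~\ref{rem:coloring} gives evidence for $1/2$.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
 & Corruptions & Constant $\delta$ & Ratio & Time\\
\midrule
\cite{BDJW} & $\td$ is a metric & $\delta<1$ & $O(\sqrt{\log n})$ & polynomial\\
\cite{AGJLV} & decrease only & $\delta\le0.1$ & $O(\log^4n)$ & $n^{O(\log n)}$\\
\cite{AGJLV} & arbitrary & $\delta<1/4$ & $O(\log n)$ & inefficient\\
Theorem~\ref{thm:main} & arbitrary & $\delta<1/2$ & $O(\log n)$ & $n^{O(\log n)}$\\
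Theorem~\ref{thm:fast} & arbitrary & $\delta<1/2$ & $O(\sqrt n)$ & polynomial\\
\bottomrule
\end{tabular}
\caption{MST algorithms that use only the weak oracle.}
\end{table}

\subsection{Other Related Work}

The closest work is~\cite{AGJLV}. For every constant $\delta<1$, it also gives a polynomial-time $O(1)$ approximation when corruptions only increase distances, and an inefficient $O(\log n)$ approximation when they only decrease distances. It further gives evidence against polynomial-time $n^{1/3-\xi}$ approximations, based on a graph coloring problem that is hard for low-degree polynomials. Clustering in the weak-strong model is studied in~\cite{BDJW,BDJ,PBJ,FJV}.

Several of our ingredients come from earlier work. Estimating a distance by a median over a tight set of points is from~\cite{BDJW}. Testing sets of logarithmic size for consistency, and charging each piece of a Hamiltonian path $O(\log n)$ times, both appear in~\cite{AGJLV}. Section~\ref{sec:fast} borrows from the planted clique literature: guessing a few clique vertices~\cite{AKS}, using a semidefinite program to withstand an adversary~\cite{FK}, and reading a list of candidates off its solution~\cite{MMT,BKS}. The hard instance for Theorem~\ref{thm:lb} is the noisy clustering model of~\cite{MS}, and the padding in Proposition~\ref{prop:pc} follows~\cite{KVWX}. Our main new tools are a certificate for distance estimates that works up to $\delta=1/2$, and a linear program that uses all certified estimates at once.

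\section{Preliminaries}\label{sec:prelim}

The metric $d$ is fixed first, and then the set $\cor$ of corrupted pairs is drawn. The adversary sees $d$ and $\cor$, but not the coins of the algorithm, and assigns arbitrary real values to the corrupted pairs. We set $\td(x,x)=0$. The algorithm knows $\delta$. It is an \emph{$\alpha$-approximation} if $\E[w(T)]\le\alpha\cdot\OPT$ for every metric and every adversary. We make no assumption on the aspect ratio, and running times omit factors polynomial in the bit length of the input.

Every distance is at most $\OPT$, so every spanning tree has weight at most $n\cdot\OPT$. Events of probability $O(1/n)$ therefore add only $O(\OPT)$ to the expected cost.

\paragraph{Notation.} Balls $\cB(u,r)$ are closed. Balls and diameters always refer to $d$. The median of $m$ numbers is the $\lceil m/2\rceil$-th smallest. Let $x_1,\dots,x_n$ be a preorder traversal of the true MST. The cycle through the points in this order has length at most $2\,\OPT$. We call $x_1,\dots,x_n$ the \emph{reference path} and denote its length by $W$. It depends only on $d$ and is used only in the analysis.

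\begin{fact}\label{fact:window}
For each $u\in\cX$, let $Q_u$ be a set of $m$ consecutive points of the reference path that contains $u$. Then $\sum_u\diam(Q_u)\le4m\cdot\OPT$.
\end{fact}
\begin{proof}
Bound $\diam(Q_u)$ by the length of the subpath on $Q_u$. Each edge lies on at most $2m$ of these subpaths.
\end{proof}

\begin{definition}
A nonempty set $F$ of pairs is \emph{reliable} if $|F\cap\cor|<(\frac12-\frac\gamma8)|F|$.
\end{definition}

A reliable set has a strict majority of uncorrupted pairs. So the median of $\td$ on it lies between the minimum and the maximum of $d$ on it.

\begin{fact}\label{fact:reliable}
A fixed set $F$ of pairs is unreliable with probability at most $e^{-D|F|/4}$.
\end{fact}
\begin{proof}
Let $\lambda=\frac12\ln\frac{1-\delta}{\delta}=\operatorname{artanh}\gamma$. Comparing power series,
\begin{equation}\label{eq:lambda}
\lambda\gamma=\sum_{j\ge1}\frac{\gamma^{2j}}{2j-1}\le\sum_{j\ge1}\frac{\gamma^{2j}}{j}=D .
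\end{equation}
Let $\sigma=|F|-2|F\cap\cor|$. Then $\E[e^{-\lambda\sigma}]=(2\sqrt{\delta(1-\delta)})^{|F|}=e^{-D|F|/2}$. Markov's inequality gives $\Pr(\sigma\le\gamma|F|/4)\le e^{(\lambda\gamma/4-D/2)|F|}\le e^{-D|F|/4}$.
\end{proof}

\section{MST with a Non-Metric Weak Oracle}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Let $k=\lceil C_0\kappa\rceil$ for a large absolute constant $C_0$. If $2k>n$, any spanning tree will do, so we assume $2k\le n$.

At a high level, the algorithm treats every set $L$ of $2k$ points as a \emph{landmark}. From the weak oracle it computes a function $f_L$, meant to be the distance to $L$, and an error bound $\rho_L$. We show that the error bound is essentially valid outside $O(k)$ exceptional points, even for landmarks that the adversary has fabricated. We then use a linear program to look for a fractional spanning tree whose edges carry claimed lengths, such that each landmark contradicts only $O(k)$ claims. The reference path is such a solution. In the other direction, an edge of true length $\Delta$ with a much smaller claim is exposed by the landmarks along a stretch of length $\Omega(\Delta)$ of the reference path. Each landmark has a single budget of $O(k)$ for all distance scales together, so integrating along the path bounds the true cost by $O(k)\cdot\OPT$.

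\begin{algorithm}[h]
\caption{The MST algorithm}\label{alg:main}
\KwIn{The weak distances $\td$, and a list $\cL$ of subsets of $\cX$ of size $2k$.}
\KwOut{A spanning tree of $\cX$.}
Compute $f_L$ and $\rho_L$ for every $L\in\cL$ (Definition~\ref{def:landmark}).\;
Find an optimal solution $z$ of~\eqref{eq:lp}. If there is none, output any spanning tree.\;
Output a random spanning tree with edge marginals $(z_e)$, using Proposition~\ref{prop:swap}.\;
\end{algorithm}

\subsection{Certified landmarks}

Let $\Lambda=k\ln(en/k)$. The function $x\ln(en/x)$ is increasing on $(0,n]$, so $\Lambda\ge\max\{k,\ln n\}$. We also have
\begin{equation}\label{eq:params}
\gamma^{-2}\le1+1/D\le k\qquad\text{and}\qquad Dk^2\ge C_0\Lambda/3 .
\end{equation}
To see this, note that $\kappa<n$, so $k\ge C_0(1+\ln(2+nD)/D)$. The first chain follows from this and $D\le\gamma^2/(1-\gamma^2)$. For the last inequality, $k\ge1/D$ gives $en/k\le enD\le(2+nD)^3$.

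When $\gamma$ is small, a majority of short weak distances inside $L$ only implies that about a $\gamma$ fraction of the true distances are short. So sparse a graph of short pairs need not contain a large set of small diameter. For this reason we test for a majority on a whole family of sets of pairs. Let
\[
N=1+\min\{\lfloor64/\gamma\rfloor,\ \lceil n/k\rceil\}.
\]

\begin{definition}
Let $|L|=2k$. A \emph{pattern} on $L$ is a set $F$ containing at least half of the pairs of $L$ such that, for some coloring $\pi$ of $L$ with at most $N$ colors, whether $uv\in F$ depends only on $\{\pi(u),\pi(v)\}$.
\end{definition}

Every pattern has $|F|\ge k^2/2$. We have $N\le en/k$, and $N^2\le65^2k$ by~\eqref{eq:params}. So the number of patterns on $L$ is at most $N^{2k}2^{N^2}=e^{O(\Lambda)}$.

Let $\cE$ be the event that all patterns on all $2k$-sets are reliable, and that $A\times Z$ is reliable for all disjoint $k$-sets $A$ and $Z$. These are $e^{O(\Lambda)}$ sets of pairs, where the hidden constant does not depend on $C_0$. Each is unreliable with probability at most $e^{-Dk^2/8}\le e^{-C_0\Lambda/24}$. For large $C_0$ we conclude that
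\[
\Pr(\cE)\ge1-e^{-3\Lambda}\ge1-n^{-3}.
\]
The three results that follow are deterministic and assume $\cE$.

For $A\subseteq\cX$, let $f_A(x)$ be the median of $\td(x,a)$ over $a\in A$. For $|A|=k$, let $\Bad(A)$ consist of $A$ and all $x\notin A$ for which $\{x\}\times A$ is unreliable. Any $k$ points of the second kind would form a set $Z$ with $A\times Z$ unreliable. Therefore
\begin{equation}\label{eq:median}
|\Bad(A)|<2k,\qquad\text{and}\qquad\min_{a\in A}d(x,a)\le f_A(x)\le\max_{a\in A}d(x,a)\ \text{ for all }x\notin\Bad(A).
\end{equation}

\begin{definition}[Landmark]\label{def:landmark}
For a $2k$-set $L$, fix any $k$-subset $A_L\subset L$ and, with a slight abuse of notation, write $f_L=f_{A_L}$. Let $\rho_L$ be the smallest $\rho\ge0$ such that:
\begin{enumerate}[label=(\alph*)]
\item on every pattern on $L$, the median of $\td$ is at most $\rho$;
\item for every $k$-subset $A\subset L$, we have $|f_A(x)-f_L(x)|\le\rho$ for all but at most $4k$ points $x\in\cX$.
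\end{enumerate}
\end{definition}

Both $f_L$ and $\rho_L$ can be computed from $\td$. The next notion is used only in the analysis.

\begin{definition}
A landmark $L$ \emph{serves} a point $u$ at radius $s$ if $\rho_L\le s$ and $|f_L(x)-d(x,u)|\le s$ for all $x$ outside some exceptional set of at most $6k$ points.
\end{definition}

In this case $L$ also serves any point $u'$ at radius $s+d(u,u')$, with the same exceptional set.

\begin{lemma}[Completeness]\label{lem:complete}
If $L\subseteq\cB(u,s)$, then $L$ serves $u$ at radius $2s$.
\end{lemma}
\begin{proof}
By~\eqref{eq:median}, $|f_A(x)-d(x,u)|\le s$ for every $k$-subset $A\subset L$ and every $x\notin\Bad(A)$. Taking $A=A_L$ gives the required accuracy. It also follows that (b) holds with $\rho=2s$, the exceptions lying in $\Bad(A)\cup\Bad(A_L)$. Finally, (a) holds with $\rho=2s$, because patterns are reliable and $\diam(L)\le2s$.
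\end{proof}

Set $\eta=0$ if $\lfloor64/\gamma\rfloor\le\lceil n/k\rceil$, and $\eta=2k\cdot\OPT/n$ otherwise. The second case arises only when $\delta$ is very close to $1/2$. The algorithm does not need to know $\eta$.

\begin{lemma}[Soundness]\label{lem:sound}
For every $2k$-set $L$ there are a point $c_L$ and a set $E_L$ with $|E_L|\le6k$ such that
\[
|f_L(x)-d(x,c_L)|\le10\rho_L+4\eta\qquad\text{for all }x\notin E_L .
\]
\end{lemma}
\begin{proof}
Write $\rho=\rho_L$ and $s=2\rho+\eta$. Call a pair \emph{close} if its true distance is at most $\rho$. Call $u\in L$ \emph{heavy} if $|\cB(u,\rho)\cap L|\ge\gamma k/32$, and \emph{light} otherwise. Let $P$ be a maximal set of heavy points with pairwise distances greater than $s$.

The balls of radius $\rho$ around the points of $P$ are disjoint, so $|P|\le64/\gamma$. If $\eta>0$ and $|P|\ge2$, shortcutting the reference cycle to $P$ gives $|P|\eta<2\,\OPT$, that is, $|P|<n/k$. In all cases $|P|\le N-1$.

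Color each heavy point $u$ by a point $\pi(u)\in P$ with $d(u,\pi(u))\le s$, and give the light points one extra color. Let $F$ consist of the pairs $uv$ of $L$ that have a light endpoint or satisfy $d(\pi(u),\pi(v))>2s+\rho$. By the triangle inequality, every close pair in $F$ has a light endpoint. So $F$ contains fewer than $2k\cdot\gamma k/32=\gamma k^2/16$ close pairs.

Suppose that $F$ contains at least half of the pairs of $L$. Then $F$ is a pattern. By (a), at least $|F|/2$ of its pairs have $\td\le\rho$, and fewer than $(\frac12-\frac\gamma8)|F|$ of its pairs are corrupted. So more than $\gamma|F|/8\ge\gamma k^2/16$ of its pairs are close, a contradiction.

Hence more than half of the pairs of $L$ lie outside $F$, and some point $c_L\in L$ belongs to at least $k$ of them. A pair outside $F$ has true distance at most $4s+\rho=9\rho+4\eta$. So there is a $k$-set $A\subseteq L\cap\cB(c_L,9\rho+4\eta)$. Let $E_L$ be the union of $\Bad(A)$ and the exceptions in (b) for $A$. The lemma follows from~\eqref{eq:median} and (b).
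\end{proof}

\subsection{The linear program}

A \emph{claim} is a pair $(uv,t)$, which we read as ``$d(u,v)\le t$''. It \emph{conflicts} with a landmark $L$ if
\[
|f_L(u)-f_L(v)|-20\rho_L>t .
\]
Let $\cT$ consist of $0$ and the positive values of the left-hand side, over all pairs $uv$ and all $L\in\cL$. The program has a variable $z_{e,t}\ge0$ for each pair $e$ and each $t\in\cT$, and we write $z_e=\sum_tz_{e,t}$.
\begin{equation}\label{eq:lp}\tag{LP}
\begin{aligned}
\text{minimize}\quad&\textstyle\sum_{e,t}t\,z_{e,t}\\
\text{subject to}\quad&(z_e)\text{ lies in the spanning tree polytope of the complete graph on }\cX,\\
&\textstyle\sum_{e\ni u}z_e\le2\quad\text{for all }u\in\cX,\\
&\textstyle\sum_{(e,t)\text{ conflicts with }L}z_{e,t}\le12k\quad\text{for all }L\in\cL .
\end{aligned}
\end{equation}
The spanning tree polytope has a polynomial-time separation oracle, so \eqref{eq:lp} can be solved in time $\poly(n,|\cL|)$~\cite{GLS}. For a nonempty list $\cL$, let $R(u)$ be the smallest radius at which some $L\in\cL$ serves $u$.

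\begin{proposition}\label{prop:lp}
For every nonempty list $\cL$, the program~\eqref{eq:lp} is feasible, and every optimal solution satisfies
\[
\sum_ez_e\,d(e)\le6600\,k\cdot\OPT+200\sum_{u\in\cX}R(u).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the optimum is at most $18k\cdot\OPT$.} For each edge $e=uv$ of the reference path, set $z_{e,t}=1$, where $t$ is the largest element of $\cT$ that is at most $d(e)+8\eta$. Fix $L\in\cL$. If $u,v\notin E_L$, then Lemma~\ref{lem:sound} gives
\[
|f_L(u)-f_L(v)|-20\rho_L\le d(e)+8\eta .
\]
The left-hand side is negative or belongs to $\cT$, so it is at most $t$. Thus only the at most $12k$ edges touching $E_L$ can conflict with $L$. The solution is feasible, and its value is at most $W+8\eta n\le18k\cdot\OPT$.

\emph{Step 2: placing landmarks along the path.} Let $\varphi(u)\in[0,W]$ be the position of $u$ on the reference path, so that $d(u,v)\le|\varphi(u)-\varphi(v)|\le W$. For $p\in[0,W]$, let $u_p$ be the first point that minimizes $R(u)+|p-\varphi(u)|$. Let $L_p\in\cL$ serve $u_p$ at radius $R(u_p)$, with exceptional set $S_p$. These choices can be made piecewise constant in $p$. For every point $u$,
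\[
R(u_p)+d(u_p,u)\le R(u_p)+|p-\varphi(u_p)|+|p-\varphi(u)|\le R(u)+2|p-\varphi(u)| .
\]
So $L_p$ serves $u$ at radius $R(u)+2|p-\varphi(u)|$, with the same set $S_p$ for all $u$.

\emph{Step 3: a false claim is exposed along a long stretch.} Say that $p$ \emph{flags} the claim $(uv,t)$ if the claim conflicts with $L_p$, or if $u$ or $v$ lies in $S_p$. We show that every claim satisfies
\begin{equation}\label{eq:flag}
d(u,v)\le100\big(t+R(u)+R(v)\big)+100\int_0^W\mathbf 1[p\text{ flags }(uv,t)]\,dp .
\end{equation}
Let $\Delta=d(u,v)$. We may assume that $t+R(u)<\Delta/100$. Take any $p\in[0,W]$ with $|p-\varphi(u)|\le\Delta/100$. Then $L_p$ serves $u$ at radius $s=3\Delta/100$. If $u,v\notin S_p$, then $f_{L_p}(u)\le s$ and $f_{L_p}(v)\ge\Delta-s$, so
\[
|f_{L_p}(u)-f_{L_p}(v)|-20\rho_{L_p}\ge\Delta-22s>t .
\]
Hence $p$ flags the claim in either case. Since $W\ge\Delta$, these values of $p$ have measure at least $\Delta/100$. This proves~\eqref{eq:flag}.

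\emph{Step 4: summing.} Multiply~\eqref{eq:flag} by $z_{uv,t}$ and sum over all claims. For a fixed $p$, the claims that conflict with $L_p$ have total mass at most $12k$. By the degree constraints, so do the claims that touch $S_p$. Using the degree constraints once more,
\[
\sum_ez_e\,d(e)\le100\Big(18k\cdot\OPT+2\sum_uR(u)\Big)+100\cdot24k\cdot W .
\]
The proposition follows from $W\le2\,\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $\cL$ equal to the list of all $2k$-sets. The list has $e^{O(\Lambda)}$ members, each with $e^{O(\Lambda)}$ patterns and $k$-subsets. So the running time is $e^{O(\Lambda)}\poly(n)=n^{O(\kappa)}$.

Assume $\cE$, and let $Q_u$ be as in Fact~\ref{fact:window} with $m=2k$. By Lemma~\ref{lem:complete}, $R(u)\le2\diam(Q_u)$, so $\sum_uR(u)\le16k\cdot\OPT$. Proposition~\ref{prop:lp} then bounds the expected weight of the output by $9800k\cdot\OPT$. The failure of $\cE$ adds at most $n^{-2}\,\OPT$.

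For the tail bound, apply Proposition~\ref{prop:swap} with $a_e=d(e)/\OPT\in[0,1]$ and $\mu=9800k$. Given $\cE$, the weight exceeds $2\mu\cdot\OPT$ with probability at most $(e/4)^\mu\le e^{-\kappa}$.
\end{proof}

\section{Faster Algorithms}\label{sec:fast}

We now prove Theorem~\ref{thm:fast}. In this section $\delta$ is a constant and $n$ is large, so $k=\Theta(\log n)$, $N=O(1)$ and $\eta=0$. A single landmark can then be processed in time $2^{O(k)}\poly(n)=\poly(n)$. Only the length of the list $\cL$ is superpolynomial. Proposition~\ref{prop:lp} holds for every list, so it suffices to build a shorter one with $\sum_uR(u)=O(\alpha)\cdot\OPT$.

The key observation is that a distribution with constant mass in a small ball produces $2k$ points of that ball with probability $2^{-O(k)}=1/\poly(n)$. We obtain such distributions from a semidefinite program.

Let $K=\lceil C_1\alpha\rceil$, where $C_1$ is large in terms of $\delta$. In particular, $K\ge100k/\gamma$. Fix an integer constant $c$ with $(\gamma/4)^{2k}\ge n^{-c}$. Let $M$ be the adjacency matrix of $\cor$, let $J$ be the all-ones matrix, and let $h(x)=x\ln(en/x)$. By Fact~\ref{fact:spectral}, with probability at least $1-n^{-3}$ the principal submatrices of $M-\delta J$ satisfy
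\begin{equation}\label{eq:spectral}
\|(M-\delta J)_U\|\le8\sqrt{h(|U|)}\qquad\text{for all nonempty }U\subseteq\cX .
\end{equation}
We assume~\eqref{eq:spectral} and $\cE$ from now on. Call a nonempty set $U$ \emph{small} if $8\sqrt{h(|U|)}\le\gamma K/4$.

\subsection{Searching a small set}

\begin{algorithm}[h]
\caption{$\textsc{Search}(U,r)$}\label{alg:search}
\KwIn{A small set $U$ and a radius $r\ge0$.}
\KwOut{A list $\cL'$ of landmarks, initially empty.}
For $u,v\in U$, set $G_{uv}=\mathbf 1[\td(u,v)\le r]$.\;
\For{$n+1$ rounds}{
Find a positive semidefinite $Y\in\mathbb R^{U\times U}$ satisfying \eqref{eq:sdp1}--\eqref{eq:sdp3}. If there is none, stop.\;
\For{each $u$ with $Y_{uu}>0$}{
Let $\mu_u$ be the distribution $\mu_u(v)=Y_{uv}/(KY_{uu})$.\;
Draw $n^{c+1}$ samples, each of $2k$ independent points from $\mu_u$. Add to $\cL'$ every sample whose points are distinct.\;
}}
\end{algorithm}

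The constraints in Algorithm~\ref{alg:search} are as follows, where $u$ and $v$ range over $U$.\footnote{The program can be solved in polynomial time up to an error of $2^{-n}$ in the linear constraints~\cite{GLS}. This suffices: after rounding negative entries to zero and ignoring rows with $Y_{uu}<n^{-5}$, the proof goes through with mass $\gamma/3$ in place of $\gamma/2$.}
\begin{align}
&0\le Y_{uv}\le Y_{uu},\qquad\textstyle\sum_vY_{uv}=KY_{uu},\qquad\operatorname{tr}Y=K,\label{eq:sdp1}\\
&\langle Y,G\rangle\ge(1-\delta-\gamma/4)K^2,\label{eq:sdp2}\\
&\textstyle\sum_{v:\,f_L(v)\le2r}Y_{uv}\le6kY_{uu}\qquad\text{for all }L\in\cL'\text{ with }\rho_L\le2r .\label{eq:sdp3}
\end{align}

\begin{lemma}\label{lem:search}
Let $Q\subseteq U$ be a set of $K$ points in which every uncorrupted pair has distance at most $r$. With probability at least $1-(n+1)e^{-n}$, some landmark returned by $\textsc{Search}(U,r)$ serves a point of $Q$ at radius $42r$.
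\end{lemma}
\begin{proof}
Let $Y$ be positive semidefinite and satisfy~\eqref{eq:sdp1}. Then $\langle Y,J\rangle=K^2$, and since $U$ is small,
\begin{equation}\label{eq:YM}
\langle Y,M_U\rangle\le\delta K^2+\|(M-\delta J)_U\|\operatorname{tr}Y\le(\delta+\gamma/4)K^2 .
\end{equation}

We first show that the program becomes infeasible. Let $H_{uv}=\mathbf 1[d(u,v)\le r]$, so that $G\le H+M_U$ entrywise. In a feasible round, \eqref{eq:sdp2} and~\eqref{eq:YM} give $\langle Y,H\rangle\ge\gamma K^2/2$. So some $u$ with $Y_{uu}>0$ has $\mu_u(\cB(u,r))\ge\gamma/2$. Call $u$ the \emph{witness} of the round.

The atoms of $\mu_u$ are at most $1/K$. A sample therefore consists of $2k$ distinct points of $\cB(u,r)$ with probability at least $(\gamma/2-2k/K)^{2k}\ge n^{-c}$. Except with probability $e^{-n}$, some $L\subseteq\cB(u,r)$ is added to the list. We have $\rho_L\le2r$ by Lemma~\ref{lem:complete}, and $f_L\le2r$ on $\cB(u,r)\setminus\Bad(A_L)$ by~\eqref{eq:median}. In every later round, \eqref{eq:sdp3} forces $\mu_u(\cB(u,r))\le(6k+2k)/K<\gamma/2$. So no point is a witness twice, and at most $n$ rounds are feasible.

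Consider the infeasible round, and let $Y=\mathbf 1_Q\mathbf 1_Q^\top$. This matrix satisfies~\eqref{eq:sdp1}. It also satisfies~\eqref{eq:sdp2}, by~\eqref{eq:YM} and the assumption on $Q$. So it violates~\eqref{eq:sdp3}: some $L\in\cL'$ with $\rho_L\le2r$ has $f_L\le2r$ on more than $6k$ points of $Q$. One of these points, $x$, lies outside $E_L$. Lemma~\ref{lem:sound} shows that $d(x,c_L)\le22r$, and that $L$ serves $c_L$ at radius $20r$. Hence $L$ serves $x$ at radius $42r$.
\end{proof}

\subsection{Reducing to a small set}

Let $t=\lceil(8/D)(3+\ln(n/\alpha^2))\rceil$ and $\beta=e^{-Dt/4}\le e^{-6}(\alpha^2/n)^2$. For large $C_1$ we have $t\le K$, and
\begin{equation}\label{eq:small}
\text{every nonempty set of at most }4\beta n+4K\text{ points is small.}
\end{equation}
Indeed, such a set $U$ has $|U|\le8K$ or $|U|\le8\beta n$. In the first case $h(|U|)\le8K\ln(en)$. In the second case $h(|U|)\le8n\beta\ln(1/\beta)\le8n\sqrt\beta\le8\alpha^2$. Since $\alpha\ge\ln n$, both bounds are at most $(\gamma K/32)^2$.

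\begin{proof}[Proof of Theorem~\ref{thm:fast}]
For every $t$-set $A$ and every nonnegative value $r$ of $\td$, form the set
\[
U=\{x\notin A:\ f_A(x)\le r\}.
\]
If $U$ is small, add the output of $\textsc{Search}(U,r)$ to $\cL$. If $U$ is nonempty and not small, add $n^{c+1}$ uniformly random $2k$-subsets of $U$. Then run Algorithm~\ref{alg:main} on $\cL$. The total time is $n^{O(t)}$, as required.

Let $Q_u$ be as in Fact~\ref{fact:window} with $m=4K$, let $\Delta_u=\diam(Q_u)$, and let $A_u$ be the first $t$ points of $Q_u$. Let $Z_u$ be the set of $x\notin A_u$ for which $\{x\}\times A_u$ is unreliable. Since $A_u$ depends only on $d$, points belong to $Z_u$ independently, each with probability at most $\beta\le1/8$. By Proposition~\ref{prop:chernoff}, with probability at least $1-2ne^{-K/3}\ge1-n^{-3}$, every $u$ satisfies
\[
|Z_u|\le2\beta n+K\qquad\text{and}\qquad|Z_u\cap Q_u|\le2K .
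\]

Fix $u$. The set $Q_u\setminus(A_u\cup Z_u)$ has at least $K$ points. Let $r\le\Delta_u$ be the largest distance of an uncorrupted pair in $Q_u$. This is a value of $\td$, so we may consider the set $U$ formed from $A_u$ and $r$. It has two properties.
\begin{itemize}[leftmargin=*]
\item It contains $Q_u\setminus(A_u\cup Z_u)$, because for each such point a majority of the weak distances to $A_u$ are at most $r$.
\item Every $x\in U\setminus Z_u$ is within true distance $r$ of a point of $A_u$. So $U\setminus Z_u\subseteq\cB(u,2\Delta_u)$.
\end{itemize}
If $U$ is small, the first property and Lemma~\ref{lem:search} give $R(u)\le42r+\Delta_u\le43\Delta_u$. Otherwise, \eqref{eq:small} shows that $|U|\ge2|Z_u|$ and $|U|\ge8k$. A random $2k$-subset of $U$ then avoids $Z_u$ with probability at least $4^{-2k}\ge n^{-c}$. Once such a subset is drawn, the second property and Lemma~\ref{lem:complete} give $R(u)\le4\Delta_u$. In both cases the failure probability is at most $(n+1)e^{-n}$.

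Altogether, with probability $1-O(n^{-3})$ we have $\sum_uR(u)\le43\sum_u\Delta_u=O(K)\cdot\OPT$. Proposition~\ref{prop:lp} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Both lower bounds use \emph{partition metrics}: the points are split into classes, with distance $1$ inside a class and distance $n$ between classes. With at most $m$ classes we have $\OPT\le mn$. We call an edge between different classes \emph{long}.

\subsection{Lower Bound on the Approximation Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
First let $\delta<1/2$. Let $m$ be the smallest integer with $m\ge16$ and $m\ln m\ge8Dn$. Give each point $x$ an independent uniform label $\ell(x)\in[m]$, and take the resulting partition metric. On every corrupted pair, the adversary exchanges the values $1$ and $n$.

Fix $x$. Suppose we are given all the other labels, all weak distances and the coins of the algorithm, and we want to guess $\ell(x)$. Given the rest, only the $n-1$ weak distances at $x$ depend on $\ell(x)$. Compare their law with the law under which each of them equals $1$ independently with probability $\delta$. The two laws differ only on the points with label $\ell(x)$, of which there are $(n-1)/m$ in expectation. Each such point contributes a Kullback--Leibler divergence of $\gamma\ln\frac{1-\delta}{\delta}\le2D$, by~\eqref{eq:lambda}. The mutual information between $\ell(x)$ and the given data is at most the expected divergence, so it is at most $2Dn/m\le\frac14\ln m$. By Fano's inequality, any guess is correct with probability at most
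\[
\frac{\frac14\ln m+\ln2}{\ln m}\le\frac12 .
\]

Root the output tree at a fixed point, and let $x$ be any other point. One way to guess $\ell(x)$ is to simulate the algorithm, answering its strong queries from the known labels. If it never queries $x$, we guess the label of the parent of $x$. Therefore, with probability at least $1/2$, either $x$ is queried or its parent edge is long. Summing over $x$, the expected number of long edges is at least $(n-1)/2-n/8\ge n/8$. Thus $\E[w(T)]\ge n^2/8$, and for some labeling the ratio is at least $n/(8m)$.

If $m=16$, this is $\Omega(n)$. Otherwise $(m-1)\ln(m-1)<8Dn$, which gives $m=O(nD/\ln(2+nD))$ and $n/m=\Omega(\ln(2+nD)/D)$. The ratio is also at least $1$, so it is $\Omega(\kappa)$.

For $\delta\ge1/2$, the adversary exchanges the values on each corrupted pair with probability $1/(2\delta)$. The weak distances are then independent of the labels, and the same proof applies with $m=16$. Without strong queries, this last case is due to~\cite{AGJLV}.
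\end{proof}

\subsection{Lower Bound on the Running Time}

\begin{proposition}\label{prop:pc}
Fix $0<\delta<1/2$ and $0<\xi<1/3$. Suppose that an $n^{1/3-\xi}$-approximation algorithm with no strong queries runs in time $\tau(n)$, where $\tau$ is nondecreasing. Then there is a test, running in time $O(\tau(\nu^{3/2}))+\poly(\nu)$, that accepts the random graph $G(\nu,\delta)$ with probability $o(1)$, and accepts $G(\nu,\delta)$ with a planted clique of size $s=\lfloor\nu^{1/2-\xi}\rfloor$ with probability at least $1/2$ for large $\nu$.
\end{proposition}
\begin{proof}
Add to the input graph $\nu-1$ disjoint cliques, each on $s$ new vertices. Join every other pair that involves a new vertex independently with probability $\delta$, and permute the vertices at random. The new graph has $n=\nu+(\nu-1)s\le\nu^{3/2}$ vertices, so the ratio $\alpha=n^{1/3-\xi}$ is at most $\nu^{1/2-3\xi/2}$. Set $\td=1$ on edges and $\td=n$ on non-edges. Run the algorithm, and shortcut its tree to a Hamiltonian path. Accept if some $\lceil s/(10\alpha)\rceil=\Omega(\nu^{\xi/2})$ consecutive vertices of the path form a clique of the input graph. With probability $1-o(1)$, the graph $G(\nu,\delta)$ has no clique of this size.

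In the planted case, consider the partition metric whose classes are the $\nu$ cliques and the $\nu-s$ remaining singletons. Then $\td$ is a legal weak oracle: the adversary lowers every corrupted long pair to $1$. Since $\OPT\le2\nu n$, the path has expected weight at most $4\alpha\nu n$. Deleting its long edges leaves at most $4\alpha\nu+1\le5\alpha\nu$ segments in expectation.

Given the permuted graph and the partition, the planted clique is uniformly distributed among the $\nu$ cliques. So it is split into at most $5\alpha$ segments in expectation, and into at most $10\alpha$ segments with probability at least $1/2$. In that case the test accepts.
\end{proof}

\begin{remark}\label{rem:coloring}
The exponent $1/3$ comes from paying for the singletons. Suppose instead that all $n$ vertices are partitioned into planted cliques of size $n^{1/2-\xi}$. The same count of segments shows that an $n^{1/2-2\xi}$ approximation finds $\Omega(n^\xi)$ vertices of one planted clique with probability at least $1/2$. For edge density $1/2$, Kothari, Vempala, Wein and Xu~\cite{KVWX} give low-degree evidence that such partitions are hard to recover. This suggests, but does not prove, that the exponent $1/2$ in Theorem~\ref{thm:fast} is optimal for polynomial time.
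\end{remark}

\appendix
\section{Technical Preliminaries}

\begin{proposition}[Chernoff bound]\label{prop:chernoff}
Let $X$ be a sum of independent indicator variables with $\E[X]\le\mu$. Then $\Pr(X\ge\mu+a)\le e^{-a^2/(2\mu+a)}$ for all $a>0$. In particular, $\Pr(X\ge2\mu+K)\le e^{-K/3}$ for all $K>0$.
\end{proposition}

\begin{proposition}[Swap rounding~\cite{CVZ}]\label{prop:swap}
Given a point $(z_e)$ of the spanning tree polytope, one can sample in polynomial time a spanning tree $T$ with $\Pr(e\in T)=z_e$ for every $e$. Moreover, for all $a_e\in[0,1]$ and all $\mu\ge\sum_ea_ez_e$, we have $\Pr(\sum_{e\in T}a_e\ge2\mu)\le(e/4)^\mu$.
\end{proposition}

\begin{fact}\label{fact:spectral}
The bound~\eqref{eq:spectral} holds with probability at least $1-n^{-3}$.
\end{fact}
\begin{proof}
Fix $U$ with $|U|=m$, and let $B=(M-\delta(J-I))_U$. For a unit vector $y$, Hoeffding's inequality gives $\Pr(|y^\top By|\ge a)\le2e^{-a^2}$. The unit sphere has a $\frac14$-net of size at most $9^m$, and $\|B\|$ is at most twice the maximum of $|y^\top By|$ over the net. There are at most $e^{h(m)}$ sets of size $m$, and $h(m)\ge\max\{m,\ln(en)\}$. Take $a^2=10h(m)$. A union bound shows that $\|B\|\le2\sqrt{10h(m)}$ for all sets of size $m$, except with probability $2e^{-6h(m)}\le2(en)^{-6}$. Now sum over $m$, and use $\|(M-\delta J)_U\|\le\|B\|+1$.
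\end{proof}

\end{document}
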